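\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sW}{s\mathcal{W}}
\newcommand{\smap}{\mathcal{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\FPdim}{\operatorname{FPdim}}
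\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Dedekind sums and Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Witt group; Signature; Higher central charge; Quantum group modular category; Dedekind sum}

\begin{document}

\begin{abstract}
Davydov, Nikshych and Ostrik conjectured that the classes of the modular categories $\so(2r+1)_{2r+1}$ are linearly independent in the super-Witt group. We prove this for a set of $r$ of density one. More generally, we give an explicit set of integers $N$, omitting only $O_\epsilon(X/(\log X)^{1/2-\epsilon})$ integers up to $X$, for which the classes of $\so(N)_N$ are linearly independent modulo the pointed part. The proof expresses the signatures of these categories by Dedekind sums. We also exhibit a non-pointed pseudounitary Witt class of finite order in the kernel of the higher central charge homomorphism. This answers a question of Ng, Rowell, Wang and Zhang in the negative.
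\end{abstract}
\maketitle

\section{Introduction}

The classical Witt group classifies non-degenerate quadratic forms on finite abelian groups up to hyperbolic forms. Its categorical counterpart is the Witt group $\WW$ of \cite{DMNO}, which classifies non-degenerate braided fusion categories up to Drinfeld centers. The classical group is the pointed part $\WW_\pt\subseteq\WW$. Davydov, Nikshych and Ostrik \cite{DNO} studied $\WW$ through a homomorphism $\smap$ to the super-Witt group $\sW$. They showed that $\sW$ is the direct sum of its pointed part $\sW_\pt$, an elementary abelian $2$-group $\sW_2$, and a free abelian group.

The main known source of non-pointed torsion is the family $\so(N)_N$. For $n\ge2$ and $r\ge1$ we write
$$
\QQ_n:=\so(n+1)_{n+1},\qquad \CC_r:=\QQ_{2r}=\so(2r+1)_{2r+1}.
$$
A conformal embedding shows that $\smap([\QQ_n])$ has order at most $2$. The classes $\smap([\CC_r])$, $r\ge1$, are conjectured to be linearly independent over $\BF_2$ (see \cite[Conjecture 5.21]{DNO} and \cite[Section 6.2]{NRWZ}).

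Ng, Rowell, Wang and Zhang \cite{NRWZ} introduced a Witt invariant, the \emph{signature}, which is closely related to the higher central charges of \cite{NSW}. With it they proved that $\smap([\CC_r])$ are independent when $r$ runs through certain pairwise coprime sequences in arithmetic progressions, and deduced that $\sW_2$ has infinite rank. Such a sequence has $O(X/\log X)$ terms up to $X$. Rowell, Ruan and Wang \cite{RRW} found an independent subsequence among the categories $\so(2r)_{2r}$, and an infinite sequence of these which is independent of the sequence used in \cite{NRWZ}. They raised the problem of understanding the relations among all these classes. To our knowledge, these are the strongest results on the conjecture so far.

In this paper, we pass from thin subsequences to almost all of the family. We define an explicit set of \emph{admissible} integers (Definition \ref{d:adm}) and prove the following two statements (Corollary \ref{c:indep} and Theorem \ref{t:density}).
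\begin{itemize}
\item The classes $\smap([\QQ_n])$, with $n$ admissible, are linearly independent in $\sW/\sW_\pt$.
\item For every $\epsilon>0$, only $O_\epsilon\big(X/(\log X)^{1/2-\epsilon}\big)$ integers $n\le X$ are not admissible.
\end{itemize}
In particular, the first $X$ classes $\smap([\CC_r])$ span a group of rank $(1-o(1))X$, and the odd and even orthogonal families are jointly independent outside a set of density zero. Some odd $n$ must be excluded, since $\so(16)_{16}$ is Witt trivial by the conformal embedding $\so(16)_{16}\subset\so(128)_1$ \cite{SW}. We do not prove the conjecture for all $r$. Remark \ref{r:limit} indicates where the method stops.

The earlier proofs evaluate the signatures at well-chosen Galois automorphisms, and they use coprimality to isolate one category. We instead isolate a category by norm operators, which annihilate all signatures of smaller level. What survives is a combination of Dedekind sums multiplied by Euler factors. If it were trivial, these Dedekind sums would be invariant under a large subgroup of $\BF_P^\times$ for a prime $P\mid n$. We exclude this by combining their three-term relation with a linearity test in the style of Blum, Luby and Rubinfeld \cite{BLR}. A theorem of Goldfeld \cite{Gol} then supplies a suitable prime $P$ for almost every $n$.

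We also settle \cite[Question 6.13]{NRWZ}, which asks whether every torsion element in the kernel of the higher central charge homomorphism $\Psi$ is pointed. Theorem \ref{t:kernel} gives a counterexample built from $\so(3)_3$ and $\so(7)_7$.

Section 2 collects the facts we need on Witt groups and Dedekind sums. In Section 3, we compute the signature of $\QQ_n$ and establish the norm relations. Section 4 shows that the resulting Dedekind sums are not invariant under large subgroups. The main theorems are proved in Section 5, and the kernel of $\Psi$ is treated in Section 6.

We write $\zeta_m=\exp(2\pi i/m)$. The notation $p^b\,\|\,n$ means that $p^b$ is the exact power of the prime $p$ dividing $n$, and in this case we put $v_p(n)=b$. Euler's function is denoted by $\varphi$.

\section{Preliminaries}

\subsection{Witt groups and signatures}\label{ss:witt}
The homomorphism $\smap:\WW\to\sW$ sends $[\CC]$ to $[\CC\boxtimes\operatorname{sVec}]$. Its kernel is generated by the class of an Ising category $\II$, and $[\II]^2\in\WW_\pt$ \cite{DNO}. We put $\sW_\pt=\smap(\WW_\pt)$.

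The \emph{signature} of a nonzero totally real number $x$ is the function $\sigma\mapsto\sgn\sigma(x)$ on the absolute Galois group of $\BQ$. The signature $\varepsilon_\CC$ of a fusion category $\CC$ is that of $\sqrt{\FPdim(\CC)}$. By \cite[Theorem 3.4]{NRWZ}, $[\CC]\mapsto\varepsilon_\CC$ is a well-defined homomorphism on $\WW$. Pointed and Ising categories have integer dimension. Hence
\begin{equation}\label{e:pointed}
\smap([\CC])\in\sW_\pt\quad\Longrightarrow\quad\varepsilon_\CC\text{ is a character of order at most }2.
\end{equation}
The homomorphism $\Psi$ is defined on the subgroup $\WW_\un$ of pseudounitary classes. Its kernel consists of the classes with trivial signature and with first central charge $\xi_1=1$ \cite[Proposition 4.8]{NRWZ}.

\subsection{Functions on the Galois group}
All signatures below factor through
$$
G:=\Gal(\BQ^{\mathrm{ab}}/\BQ)=\prod_p\BZ_p^\times,
$$
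where $k\in G$ acts by $\zeta_m\mapsto\zeta_m^k$. A function on $G$ has \emph{level} $M$ if it factors through $(\BZ/M)^\times$. The group ring $\BZ[G]$ acts on functions by $([g]F)(k)=F(gk)$. For a prime $p$, let $\gamma_p\in G$ have component $1$ at $p$ and component $p$ at all other primes. We also write $\gamma_p$ for $[\gamma_p]$.

Our functions take values in
$$
\BA:=\BQ/2\BZ_{(2)},
$$
where $\BZ_{(2)}$ is the ring of rationals with odd denominator. Every element of $\BA$ has $2$-power order, and the elements killed by $2$ form the subgroup $\BZ_{(2)}/2\BZ_{(2)}=\BF_2$. A function on a group is \emph{affine} if it is the sum of a homomorphism and a constant. An affine function with values in $\BA$ is invariant under every subgroup of odd order.

A function $G\to\BF_2$ is \emph{elementary} if it is the sum of a continuous homomorphism and a function whose level is a power of $2$. Elementary functions are invariant under every finite subgroup of $G$ of odd order.

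\begin{lem}\label{l:euler}
Let $H$ be a finite abelian group, let $\gamma\in H$, and let $C\subseteq\langle\gamma\rangle$ be a subgroup of odd order. Suppose that $\alpha\in\BZ[H]$ is congruent to $\gamma^i(1+\gamma^2)$ modulo $2$ for some $i$. If $F:H\to\BA$ is such that $\alpha F$ is $C$-invariant, then $F$ is $C$-invariant.
\end{lem}
\begin{proof}
Let $e$ be the operator of averaging over $C$, and put $F'=F-eF$. Then $\alpha F'=0$ and $eF'=0$. If $F'\ne0$, then some multiple $F''=2^jF'$ is nonzero and killed by $2$. Now $\alpha F''=0$ gives $\gamma^2F''=F''$. Since $|C|$ is odd, $C\subseteq\langle\gamma^2\rangle$. Hence $F''=eF''=0$, a contradiction.
\end{proof}

\subsection{Dedekind sums}
Let $\saw{u}=u-\fl{u}-\frac12$ for $u\notin\BZ$, and $\saw{u}=0$ for $u\in\BZ$. Put
$$
s(x,y;m)=\sum_{j\bmod m}\saw{jx/m}\saw{jy/m},\qquad s(k,m)=s(k,1;m).
$$
A quotient in the first argument of $s(\,\cdot\,,m)$ is taken modulo $m$. We have $s(-k,m)=-s(k,m)$, and $s(x,y;m)=s(x/y,m)$ if $y$ is a unit. In particular, $s(1/k,m)=s(k,m)$ for a unit $k$. The distribution relation $\sum_{i\bmod d}\saw{u+i/d}=\saw{du}$ gives
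\begin{equation}\label{e:dist}
s(dx,y;dm)=s(x,y;m)\qquad\text{if }\gcd(y,d)=1.
\end{equation}
We use three classical identities (see \cite{RG,Kn}). For coprime positive integers $k,m$ and any prime $p$,
\begin{gather}
s(1,m)=\frac m{12}-\frac14+\frac1{6m},\qquad s(k,m)+s(m,k)=\frac{k^2+m^2+1}{12km}-\frac14,\label{e:recip}\\
\sum_{j=0}^{p-1}s(k+jm,pm)=(p+1)s(k,m)-s(pk,m).\label{e:hecke}
\end{gather}
The next lemma is a form of the three-term relation for modular symbols \cite{Man}. We include the proof because we need an explicit constant.

\begin{lem}\label{l:three}
\begin{itemize}
\item[(a)] If $x,y,z$ are units modulo $m$ with $x+y+z=0$, then the sum $s(y/z,m)+s(z/x,m)+s(x/y,m)$ depends only on $m$.
\item[(b)] Let $P$ be a prime not dividing $d$, and let $v\in\BF_P\setminus\{0,-1\}$. If $k\equiv1\pmod d$ and $k\equiv(v+1)/v\pmod P$, then
$$
s(dv,P)-s(d(v+1),P)=s(k,dP)-s(1,dP)+\frac{d(P^2-1)}{12P}.
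$$
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $x+y+z\equiv0\pmod m$. The number $\saw{jx/m}+\saw{jy/m}+\saw{jz/m}$ equals $\pm\frac12$ if $jx,jy,jz$ are all nonzero modulo $m$, and it equals $0$ otherwise. Let $\nu$ be the number of $j$ of the first kind. Squaring and summing over $j$, we get
$$
s(x,y;m)+s(y,z;m)+s(z,x;m)=\frac\nu8-\frac{s(x,x;m)+s(y,y;m)+s(z,z;m)}2.
$$
For units $x,y,z$, the right side is $(m-1)/8-\frac32s(1,m)$. This proves (a).

For (b), take $m=dP$, with $(x,y,z)\equiv(1,-1,0)\pmod d$ and $(x,y,z)\equiv(v+1,-v,-1)\pmod P$. By \eqref{e:dist}, the left side is $-s(k,m)+s(dv,P)-s(d(v+1),P)$. By \eqref{e:recip}, the right side is
$$
\frac{m-d}8-s(1,m)-\frac d2s(1,P)=-s(1,m)+\frac{d(P^2-1)}{12P}.\qedhere
$$
\end{proof}

For odd $m$, we define a function of level $m$ by
$$
\delta_m:G\to\BA,\qquad\delta_m(k)=\tfrac12s(k,m)\bmod 2\BZ_{(2)}.
$$

\section{The modular categories $\so(n+1)_{n+1}$}

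The categories $\QQ_n$ are pseudounitary \cite{Wen}. As usual, $\QQ_2=\su(2)_6$ and $\QQ_3=\su(2)_4\boxtimes\su(2)_4$. The conformal embedding $\so(N)_N\times\so(N)_N\subset\so(N^2)_1$ gives $[\QQ_n]^2\in\langle[\II]\rangle$ \cite[Section 6]{DMNO}. Thus $\smap([\QQ_n])$ has order at most $2$. In this section, we determine $\varepsilon_{\QQ_n}$ up to an elementary function.

\subsection{A formula for $D_n$}
Put $D_n=\sqrt{\dim(\QQ_n)}$. The following lemma merges the formulas of \cite{NRWZ} and \cite{RRW} for the two parities.

\begin{lem}\label{l:D}
We have $D_n=2(2n)^{\lceil n/2\rceil/2}/W_n$, where
$$
W_n=\prod_{0<i<n}\Big(2\cos\frac{\pi i}{2n}\Big)^{\fl{i/2}}\prod_{\substack{0<i<n\\ i\text{ odd}}}2\sin\frac{\pi(n-i)}{4n}.
$$
\end{lem}
\begin{proof}
The Lie algebra $\so(n+1)$ has rank $\lceil n/2\rceil$. The level and the dual Coxeter number add up to $2n$, and the coroot lattice has index $4$ in the weight lattice. By \cite[Theorem 3.3.20]{BK}, the formula holds with $W_n=\prod_{\alpha>0}2\sin(\pi(\alpha|\rho)/2n)$.

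The weights of the vector representation take the values $\frac{n-1}2,\frac{n-3}2,\dots,-\frac{n-1}2$ on $\rho$, together with one further value $0$. The adjoint representation is the exterior square of the vector representation. So the numbers $(\alpha|\rho)$ are the integers $n-i$, with multiplicity $\fl{i/2}$, and the numbers $(n-i)/2$ with $i$ odd, where $0<i<n$.
\end{proof}

\subsection{The signature of $\QQ_n$}
We define $\BF_2$-valued functions $h_n$ and $\phi_n$. If $n$ is odd, put
$$
h_n(x)=\begin{cases}1&\text{if }\cos(2\pi x/n)<0,\\0&\text{otherwise,}\end{cases}\qquad\phi_n(k)=\sum_{0<x<n/2}h_n(x)h_n(kx).
$$
If $n=2^am$ with $a\ge1$ and $m$ odd, put, for odd $z$,
$$
\eta(z)=\fl{z/2^{a+1}},\qquad h_n(z)=\fl{z/2n}+\eta(z),\qquad\phi_n(k)=\sum_{\substack{0<z<n\\ z\text{ odd}}}h_n(z)h_n(kz),
$$
all modulo $2$. Here $\eta(-z)=\eta(z+2n)=\eta(z)+1$, so $h_n$ is even and $2n$-periodic. For either parity of $n$, the function $\phi_n$ has level $2n$.

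\begin{prop}\label{p:sign}
For every $n\ge2$, there is an elementary function $e_n$ such that $\varepsilon_{\QQ_n}=(-1)^{\phi_n+e_n}$.
\end{prop}
\begin{proof}
For nonzero real cyclotomic numbers, write $x\sim y$ if the signature of $x/y$ is $(-1)^e$ with $e$ elementary. Squares of such numbers, square roots of positive rationals, and nonzero real elements of $\BQ(\zeta_{2^j})$ are all $\sim1$. If $Z$ is a finite Galois-stable set of roots of unity other than $\pm1$, then
\begin{equation}\label{e:stable}
\prod_{\zeta\in Z,\ \operatorname{Im}\zeta>0}|1-\zeta|\ \sim\prod_{\zeta\in Z,\ \operatorname{Im}\zeta>0}|1+\zeta|\ \sim\ 1,
\end{equation}
because both products have rational squares.

Modulo squares, the first product in $W_n$ involves only the indices $i\equiv2,3\pmod4$. For $i\equiv3\pmod 4$, we use the identity
$$
2\cos\frac{\pi i}{2n}=2\sin\frac{\pi(n+i)}{4n}\cdot2\sin\frac{\pi(n-i)}{4n}.
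$$
This gives $D_n\sim U_nV_n$, where
$$
U_n=\prod_{\substack{0<z<2n\\ z\equiv n-1\ (4)}}|1-\zeta_{4n}^z|,\qquad V_n=\prod_{\substack{0<x<n/2\\ x\text{ odd}}}|1+\zeta_n^x|.
$$

\textbf{Case 1.} Let $n$ be odd. Apply \eqref{e:stable} to the $n$-th roots of $1$ or of $-1$, omitting $\pm1$. We get $U_n\sim1$ and $\prod_{0<x<n/2}|1+\zeta_n^x|\sim1$. Hence $V_n\sim\prod_{0<x<n/4}2\cos(2\pi x/n)$. The sign of the $k$-th conjugate of this product is $-1$ raised to the power
$$
\sum_{0<x<n/2}(1+h_n(x))h_n(kx)=\phi_n(1)+\phi_n(k).
$$

\textbf{Case 2.} Let $n=2^am$ be even. Now $V_n\sim1$ by \eqref{e:stable}. For odd $z$, let $w(z)$ be the indicator of $z\equiv n-1\pmod4$, and put $\eta_0=w+\eta$. Then $\eta_0$ is even and $2^{a+2}$-periodic, and $w=\eta_0+h_n$ on the interval $(0,2n)$. Reading the exponents in $\{0,1\}$, we obtain
$$
U_n\sim\prod_{\substack{0<z<2n\\ z\text{ odd}}}|1-\zeta_{4n}^z|^{\eta_0(z)}\prod_{\substack{0<z<2n\\ z\text{ odd}}}|1-\zeta_{4n}^z|^{h_n(z)}.
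$$
The product of $1-\zeta_{4n}^z$ over the residues $z$ modulo $4n$ with $z\equiv z_0\pmod{2^{a+2}}$ is $1-\zeta_{2^{a+2}}^{z_0}$. Since $\eta_0$ is even, the first factor therefore equals the product of $|1-\zeta_{2^{a+2}}^{z_0}|^{\eta_0(z_0)}$ over the odd $z_0\in(0,2^{a+1})$. It lies in $\BQ(\zeta_{2^{a+3}})$, so it is $\sim1$.

In the second factor, we pair $z$ with $2n-z$ and get
$$
U_n\sim\prod_{\substack{0<z<n\\ z\text{ odd}}}\Big(2\sin\frac{\pi z}{2n}\Big)^{h_n(z)}.
$$
The $k$-th conjugate of $\sin(\pi z/2n)$ is $(-1)^{(k-1)/2}\sin(\pi kz/2n)$. The sign of $\sin(\pi kz/2n)$ is $(-1)^{h_n(kz)+\eta(kz)}$. The factors $(-1)^{(k-1)/2}$ and the terms $\eta(kz)$ contribute a function of level $2^{a+2}$, and the remaining terms contribute $\phi_n(k)$.
\end{proof}

\begin{prop}\label{p:ded}
For odd $m$, we have $\phi_m=(2-\gamma_2-\gamma_2^{-1})\delta_m$.
\end{prop}
\begin{proof}
Put $f(x)=\saw{2x/m}-\saw{4x/m}$. This is an odd function on $\BZ/m$. For $0<x<m$,
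$$
f(x)=-2x/m+\fl{4x/m}-\fl{2x/m}.
$$
So $f$ takes values in $\BZ_{(2)}$ and reduces to $h_m$ modulo $2$. Therefore, in $\BA$,
$$
\phi_m(k)=\frac12\sum_{x\bmod m}f(x)f(kx)=\frac12\big(2s(k,m)-s(2k,m)-s(k/2,m)\big).\qedhere
$$
\end{proof}

\subsection{Norm relations}
For a prime power $p^b$ with $b\ge1$, we define $\Delta_{p,b}\in\BZ[\BZ_p^\times]\subseteq\BZ[G]$ by
$$
\Delta_{2,b}=\sum_{\substack{0<u<2^{b+1}\\ u\text{ odd}}}[u],\qquad
\Delta_{p,1}=\sum_{u=1}^{p-1}[u],\qquad
\Delta_{p,b}=p-\sum_{j=0}^{p-1}[1+jp^{b-1}],
$$
where $p$ is odd in the last two formulas, and $b\ge2$ in the last one.

\begin{lem}\label{l:norm}
Let $m$ be odd.
\begin{itemize}
\item[(a)] If $v_p(n)<b$, then $\Delta_{p,b}\,\phi_n=0$.
\item[(b)] If $a\ge1$, then $\Delta_{2,a}\,\phi_{2^am}-\phi_m$ is constant.
\item[(c)] If $p\,\|\,m$, then $\Delta_{p,1}\,\delta_m=(p+1-\gamma_p-\gamma_p^{-1})\,\delta_{m/p}$.
\item[(d)] If $p^b\,\|\,m$ with $b\ge2$, then $\Delta_{p,b}\,\delta_m=p\,\delta_m-(p+1)\,\delta_{m/p}+\delta_{m/p^2}$.
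\end{itemize}
\end{lem}
\begin{proof}
(a) Recall that $\phi_n$ has level $2n$ and values in $\BF_2$. For odd $p$, each group element in $\Delta_{p,b}$ fixes $\phi_n$, and the sum of the coefficients is even. For $p=2$, the elements $u$ and $u+2^b$ act on $\phi_n$ in the same way.

(b) Put $n=2^am$. For $y\in\BZ/m$, let $\bar h(y)$ be the sum of $h_n(z)$ over the odd residues $z$ modulo $2n$ with $z\equiv y\pmod m$. This is an even function, and
$$
(\Delta_{2,a}\phi_n)(k)=\sum_{\substack{0<z<n\\ z\text{ odd}}}h_n(z)\bar h(kz).
$$
The summand is even in $z$, so we may sum over any representatives of the odd residues modulo $2n$ up to sign. The terms with $m\mid z$ do not depend on $k$. Grouping the other terms by their residue modulo $m$, we find
\begin{equation}\label{e:barh}
(\Delta_{2,a}\phi_n)(k)=\sum_{0<x<m/2}\bar h(4x)\bar h(4kx)+\text{const}.
\end{equation}

It remains to compute $\bar h$. Let $z_0$ be the odd representative of $y$ in $(0,2m)$. Since $h_n=\eta$ on $(0,2n)$, we have $\bar h(y)=\tilde\eta(z_0)$, where
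$$
\tilde\eta(z)=\sum_{i=0}^{2^a-1}\eta(z+2mi).
$$
The function $\tilde\eta$ is $2^{a+2}$-periodic and satisfies $\tilde\eta(z+2m)=\tilde\eta(z)+1$. Some odd multiple of $2m$ is congruent to $2$ modulo $2^{a+2}$, so $\tilde\eta(z+2)=\tilde\eta(z)+1$. Thus $\bar h(y)=(z_0-m)/2+c$ for a constant $c$.

Take $y=4x$ with $0\le x<m/2$. Then $(z_0-m)/2$ is the representative of $2x$ in $(-m/2,m/2)$. It equals $2x$ if $x<m/4$, and $2x-m$ otherwise. Hence $\bar h(4x)=h_m(x)+c$, and by evenness this holds for all $x$. Since $\sum_{0<x<m/2}h_m(kx)$ does not depend on $k$, statement (b) follows from \eqref{e:barh}.

(c) The residues $k+jm/p$ modulo $m$ are the $p-1$ translates of $k$ occurring in $\Delta_{p,1}$, together with one multiple of $p$. By \eqref{e:dist}, the latter contributes $s(k/p,m/p)$ to the left side of \eqref{e:hecke}, taken with $m/p$ in place of $m$. This gives (c).

(d) Now the residues $k+jm/p$ are exactly the translates of $k$ by the elements $1+jp^{b-1}\in\BZ_p^\times$. Apply \eqref{e:hecke} and the equality $s(pk,m/p)=s(k,m/p^2)$.
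\end{proof}

\section{Dedekind sums and large subgroups}

In this section, $P\ge5$ is a prime. We first show that a solution of the three-term relation is affine if it is invariant under a large subgroup. The middle part of the proof adapts the linearity test of \cite{BLR}.

\begin{lem}\label{l:rigid}
Let $C\subseteq\BF_P^\times$ be a subgroup of order $\ell\ge6\sqrt P$, and let $g_1,g_2,g_3:\BF_P^\times\to\BA$ be $C$-invariant. Suppose that
$$
g_1(y/z)+g_2(z/x)+g_3(x/y)
$$
has the same value for all $x,y,z\in\BF_P^\times$ with $x+y+z=0$. Then $g_1,g_2,g_3$ are affine.
\end{lem}
\begin{proof}
We may assume that the value is $0$. Regard the $g_i$ as functions on $H=\BF_P^\times/C$, and put $t=|H|$. The group
$$
\Omega=\{(a_1,a_2,a_3)\in H^3\mid a_1a_2a_3=1\}
$$
has order $t^2$. There are $P-2$ projective points $(x:y:z)$ with $xyz\ne0$ and $x+y+z=0$. Let $N(a)$ be the number of these for which $(y/z,z/x,x/y)$ reduces to $a\in\Omega$. Then $\sum_ig_i(a_i)=0$ whenever $N(a)>0$.

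The sum $\sum_aN(a)^2$ counts the solutions of $x+y=c_1x+c_2y=-1$ with $x,y\ne0$ and $c_1,c_2\in C$. The pair $(c_1,c_2)=(1,1)$ gives $P-2$ solutions. Any other pair gives one solution if $1,c_1,c_2$ are distinct, and none otherwise. Using $\ell t=P-1$, we obtain
\begin{equation}\label{e:var}
\sum_{a\in\Omega}\Big(N(a)-\frac\ell t\Big)^2=P-3\ell+\frac{2\ell}t\le P\le\frac{\ell^2}{36}.
\end{equation}
In particular, $N$ vanishes on at most $t^2/36$ triples. Call $b\in H$ \emph{$i$-good} if $N$ vanishes on fewer than $t/4$ triples with $a_i=b$. At most $t/9$ elements fail to be $i$-good.

Suppose that $b,bc,b',b'c$ are $1$-good. Then there is $u\in H$ such that $N$ is positive on
$$
(b,\,u,\,1/(bu)),\qquad(bc,\,u/c,\,1/(bu)),
$$
and on the two corresponding triples for $b'$. Hence
$$
g_1(bc)-g_1(b)=g_2(u)-g_2(u/c)=g_1(b'c)-g_1(b').
$$
So $\lambda(c):=g_1(bc)-g_1(b)$ does not depend on $b$, provided that $b$ and $bc$ are $1$-good. For any $c,c'$ there is $b$ such that $b,bc,bcc'$ are all $1$-good. Therefore $\lambda$ is a homomorphism defined on all of $H$, and $g_1$ agrees with an affine function on the $1$-good elements. By cyclic symmetry, each $g_i$ agrees with an affine function $\tilde g_i$ on the $i$-good elements.

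The affine function $\sum_i\tilde g_i(a_i)$ on $\Omega$ vanishes on at least $(1-\frac1{36}-\frac13)t^2>t^2/2$ triples. Its zero set is a coset, so it vanishes identically. Thus the functions $g_i-\tilde g_i$ satisfy the same relation as the $g_i$, and their supports $E_i$ have at most $t/9$ elements.

Suppose that some $E_i$ is nonempty, and say that $e=|E_1|$ is the largest of the three cardinalities. The ratio $y/z$ takes each value other than $0$ and $-1$ once. So at least $e\ell-1\ge e\ell/2$ points have $a_1\in E_1$. Each of them has $a_2\in E_2$ or $a_3\in E_3$, and these conditions allow at most $2e^2$ triples. By \eqref{e:var} and the Cauchy--Schwarz inequality, the number of such points is at most
$$
\frac{2e^2\ell}t+\sqrt{2e^2P}\le\Big(\frac29+\frac{\sqrt2}6\Big)e\ell<\frac{e\ell}2.
$$
This contradiction shows that $g_i=\tilde g_i$ for all $i$.
\end{proof}

\begin{lem}\label{l:notaffine}
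The function $\delta_P$ is not affine on $\BF_P^\times$.
\end{lem}
\begin{proof}
Suppose that $\delta_P$ is a homomorphism $\lambda$ plus a constant. Since $\delta_P(1/k)=\delta_P(k)$, we have $2\lambda=0$. Let $c$ be a positive odd integer prime to $P$. By \eqref{e:hecke} with $p=2$,
$$
s(P,2c)-s(P,c)=2s(P,c)-s(2P,c)-s(P/2,c).
$$
Apply the reciprocity law to the pairs $(2c,P)$ and $(c,P)$, and use Proposition \ref{p:ded}. This gives, in $\BA$,
$$
\lambda(2)=\delta_P(2c)-\delta_P(c)=\frac{c^2-1}{24cP}+\frac{1-P^2}{48cP}-\phi_c(P).
$$
For $c=1$, we see that $(1-P^2)/48P=\lambda(2)$ lies in $\BF_2$. So the middle term equals $\lambda(2)$ for every $c$, and $\phi_c(P)=(c^2-1)/8$. On the other hand, $\phi_c(1)$ counts the integers in $(c/4,c/2)$, and this number is also congruent to $(c^2-1)/8$ modulo $2$. Thus
\begin{equation}\label{e:allc}
\phi_c(P)=\phi_c(1).
\end{equation}

Take $c=3^j$, where $3^{j-1}\,\|\,P^2-1$. Then $j\ge2$, and $P\equiv\pm k^{\pm1}\pmod c$ for $k=1+c/3$. As $\phi_c$ is even and invariant under inversion, $\phi_c(P)=\phi_c(k)$.

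Let $c/4<x<c/2$. Since $kx/c=x/c+x/3$, we have $h_c(kx)=0$ in exactly two cases: $x\equiv2\pmod3$, or $x\equiv1\pmod3$ and $x>5c/12$. In the first case, replace $x$ by $c-x$. We find that $\phi_c(1)-\phi_c(k)$ counts the integers $x\equiv1\pmod3$ in $(5c/12,3c/4)$. This interval has length $c/3$ and non-integral endpoints. So the count is $c/9$, which is odd. This contradicts \eqref{e:allc}.
\end{proof}

We now treat the combinations produced by Lemma \ref{l:norm}(d). An integer is \emph{powerful} if it is divisible by the square of each of its prime factors. For an odd powerful number $q$ prime to $P$, define integers $c_d$ by the identity in $z$
$$
\sum_{d\mid q}c_d\,d^{\,z}=\prod_{p^b\|q}\big(p\cdot p^{bz}-(p+1)p^{(b-1)z}+p^{(b-2)z}\big),
$$
and put
$$
\Theta_{q,P}=\sum_{d\mid q}c_d\,\delta_{dP}.
$$
This function has level $qP$, and $\Theta_{1,P}=\delta_P$.

\begin{prop}\label{p:key}
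Let $\ell\ge6\sqrt P$ be an odd divisor of $P-1$, and let $C\subseteq\BZ_P^\times$ be the subgroup of order $\ell$. Suppose that $\ell$ divides the order modulo $P$ of each prime factor of $q$. Then $\Theta_{q,P}$ is not $C$-invariant.
\end{prop}
\begin{proof}
Identify $C$ with its image in $\BF_P^\times$, and regard $\Theta=\Theta_{q,P}$ as a function on $(\BZ/q)^\times\times\BF_P^\times$. Suppose that it is $C$-invariant.

Apply Lemma \ref{l:three}(a) to each modulus $dP$, with $(x,y,z)\equiv(1,1,-2)\pmod q$. It shows that the functions $\Theta(-1/2,\cdot)$, $\Theta(-2,\cdot)$ and $\Theta(1,\cdot)$ satisfy the hypotheses of Lemma \ref{l:rigid}. Hence
$$
\Theta(1,u)=\Theta(1,1)+\lambda(u)
$$
for a homomorphism $\lambda$. If $q=1$, this contradicts Lemma \ref{l:notaffine}.

Let $q>1$, and put $E(v)=\sum_dc_d\,\delta_P(dv)$. The integer
$$
\sum_{d\mid q}c_d\,d=\prod_{p^b\|q}p^{b-2}(p-1)(p^2-1)
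$$
is even, and $(P^2-1)/24P\in\BZ_{(2)}$. Multiply the identity of Lemma \ref{l:three}(b) by $c_d/2$ and sum over $d$. Its last term then vanishes in $\BA$, and we get
$$
E(v)-E(v+1)=\lambda(v+1)-\lambda(v)\qquad(1\le v\le P-2).
$$
Thus $E+\lambda$ is constant on $\BF_P^\times$, and so $E$ is $C$-invariant. But
$$
E=\prod_{p^b\|q}\gamma_p^{\,b-2}\big(p\gamma_p^2-(p+1)\gamma_p+1\big)\,\delta_P,
$$
and $C\subseteq\langle p\rangle$ in $\BF_P^\times$ for each $p\mid q$. By Lemma \ref{l:euler}, $\delta_P$ is $C$-invariant. This contradicts the case $q=1$.
\end{proof}

\section{Witt subgroups generated by $\QQ_n$}

\subsection{Linear independence}

\begin{defn}\label{d:adm}
Let $n\ge2$, and let $q$ be the product of the odd prime powers $p^b\,\|\,n$ with $b\ge2$. We call $n$ \emph{admissible} if there are a prime $P\,\|\,n$ and an odd divisor $\ell$ of $P-1$ such that
\begin{itemize}
\item[(i)] $\ell\ge6\sqrt P$;
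\item[(ii)] $\ell$ divides the order modulo $P$ of every prime $p\ne P$ dividing $2n$;
\item[(iii)] $\ell$ is prime to $\varphi(q)$.
\end{itemize}
\end{defn}

For example, take $P=167$ and $\ell=83$. Then $2^a\cdot167\,w$ is admissible for every $a\ge0$ and every odd squarefree $w$ with no prime factor congruent to $0$ or $\pm1$ modulo $167$.

\begin{thm}\label{t:main}
Let $R$ be a finite set of integers greater than $1$. Suppose that $R$ contains an admissible integer $n$ which divides no other element of $R$. Then $\prod_{n'\in R}\varepsilon_{\QQ_{n'}}$ is not a character, and
$$
\prod_{n'\in R}\smap([\QQ_{n'}])\notin\sW_\pt.
$$
\end{thm}
\begin{proof}
By \eqref{e:pointed}, it suffices to prove the first assertion. Let $P,\ell,q$ be as in Definition \ref{d:adm}. Write $n=2^awqP$, where $w$ is odd and squarefree, and $w,q,P$ are pairwise coprime. Let $C\subseteq\BZ_P^\times\subseteq G$ be the subgroup of order $\ell$.

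Suppose that the product of the signatures is a character. By Proposition \ref{p:sign}, $\sum_{n'\in R}\phi_{n'}$ is then elementary, and hence $C$-invariant. Apply the operator
$$
\Delta=\prod_{p^b\|n,\ p\ne P}\Delta_{p,b},
$$
which preserves $C$-invariance. If $n'\in R$ and $n'\ne n$, then $v_p(n')<v_p(n)$ for some prime $p$. If $p\ne P$, then $\Delta\phi_{n'}=0$ by Lemma \ref{l:norm}(a). If $p=P$, then $\phi_{n'}$ has level prime to $P$, so it is $C$-invariant. It follows that $\Delta\phi_n$ is $C$-invariant.

By Proposition \ref{p:ded} and parts (b)--(d) of Lemma \ref{l:norm},
$$
\Delta\phi_n=(2-\gamma_2-\gamma_2^{-1})\prod_{p\mid w}(p+1-\gamma_p-\gamma_p^{-1})\;\Theta_{q,P}+\text{const}.
$$
For each prime $p\mid2w$, the corresponding factor is congruent to $\gamma_p^{-1}(1+\gamma_p^2)$ modulo $2$. Moreover, $p^{\varphi(q)}\equiv1\pmod q$, and the order of $p^{\varphi(q)}$ modulo $P$ is divisible by $\ell$, by (ii) and (iii). So the image of $C$ in $(\BZ/qP)^\times$ is contained in $\langle p\rangle$. Removing the factors one at a time by Lemma \ref{l:euler}, we find that $\Theta_{q,P}$ is $C$-invariant. This contradicts Proposition \ref{p:key}.
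\end{proof}

\begin{cor}\label{c:indep}
The classes $\smap([\QQ_n])$, with $n$ admissible, are $\BF_2$-linearly independent in $\sW/\sW_\pt$. The signatures $\varepsilon_{\QQ_n}$, with $n$ admissible, are linearly independent modulo characters.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:main} to the largest index occurring in a relation.
\end{proof}

\subsection{The density of admissible integers}
We use three results from analytic number theory.
\begin{itemize}
\item Goldfeld's theorem \cite{Gol}: for at least $(\frac12+o(1))x/\log x$ primes $P\le x$, the number $P-1$ has a prime factor greater than $\sqrt x$.
\item The Brun--Titchmarsh inequality \cite{MV}: for $\ell<x$, at most $2x/(\varphi(\ell)\log(x/\ell))$ primes $P\le x$ satisfy $P\equiv1\pmod\ell$.
\item The upper bound sieve \cite[Theorem 2.2]{HR}: for any set of primes up to $X$, the number of $n\le X$ divisible by none of them is $O(X\prod(1-1/P))$, where the product runs over the set and the constant is absolute.
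\end{itemize}

\begin{thm}\label{t:density}
For every $\epsilon>0$, the number of integers $n\le X$ which are not admissible is $O_\epsilon\big(X/(\log X)^{1/2-\epsilon}\big)$.
\end{thm}
\begin{proof}
Fix $0<\kappa\le1/20$ with $10\kappa\le\epsilon$. Let $\mathbf P$ be the set of primes $P$ such that $P-1$ has a prime factor greater than $P^{1/2+\kappa}$. By the Brun--Titchmarsh inequality and Mertens' theorem, the number of primes $P\le x$ such that $P-1$ has a prime factor in $(x^{1/2},x^{1/2+\kappa}]$ is at most
$$
\Big(\frac{2\log(1+2\kappa)}{1/2-\kappa}+o(1)\Big)\frac x{\log x}\le(9\kappa+o(1))\frac x{\log x}.
$$
By Goldfeld's theorem, $\mathbf P$ therefore has at least $(\frac12-9\kappa+o(1))x/\log x$ elements up to $x$. Put $Y=(\log X)^{2/\kappa}$. For large $X$, partial summation gives
$$
\sum_{P\in\mathbf P,\ Y<P\le X}\frac1P\ge\Big(\frac12-10\kappa\Big)\log\log X.
$$
We discard three sets of integers $n\le X$.

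(1) Those with no prime factor in $\mathbf P\cap(Y,X]$. By the sieve bound, there are $O(X/(\log X)^{1/2-10\kappa})$ of them.

(2) Those with a powerful divisor greater than $\sqrt Y$. Since there are $O(\sqrt x)$ powerful numbers up to $x$, this set has $O(XY^{-1/4})$ elements.

(3) Those for which $2n$ has distinct prime factors $p$ and $P$ such that $P>Y$ and $p$ has order less than $P^{1/2-\kappa}$ modulo $P$. We count these by a standard argument (cf. \cite{EM}). Fix $p\le X$ and $Z\ge Y$, and put $K=(2Z)^{1/2-\kappa}$. The relevant primes $P\in(Z,2Z]$ divide $\prod_{j\le K}(p^j-1)$, which is less than $X^{K^2}$. So there are $O(Z^{1-2\kappa}\log X)$ of them. Summing over $Z=2^iY$, we see that the sum of $1/P$ over all relevant $P$ is $O_\kappa(Y^{-2\kappa}\log X)$. Each pair $(p,P)$ accounts for at most $2X/(pP)$ integers $n$. Hence this set has $O_\kappa(X\log\log X/(\log X)^3)$ elements.

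Let $n\le X$ lie in none of these sets. Choose a prime factor $P\in\mathbf P$ of $n$ with $P>Y$, and let $\ell>P^{1/2+\kappa}$ be a prime factor of $P-1$. For large $X$, the prime $\ell$ is odd and satisfies (i). By (2), we have $P\,\|\,n$ and $q\le\sqrt Y<\ell$, which gives (iii). If (ii) failed for some $p$, then the order of $p$ modulo $P$ would divide $(P-1)/\ell<P^{1/2-\kappa}$. This is excluded by (3). Thus $n$ is admissible.
\end{proof}

\begin{cor}\label{c:rank}
The classes $\smap([\CC_r])$ are linearly independent modulo $\sW_\pt$ as $r$ runs through a set of natural density one. For every $\epsilon>0$, each of the families $\{\smap([\CC_r])\}_{r\le X}$ and $\{\smap([\QQ_n])\}_{n\le X}$ generates a subgroup of $\sW/\sW_\pt$ of rank
$$
X-O_\epsilon\big(X/(\log X)^{1/2-\epsilon}\big).
$$
\end{cor}
\begin{proof}
Combine Corollary \ref{c:indep} with Theorem \ref{t:density}, recalling that $\CC_r=\QQ_{2r}$.
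\end{proof}

\begin{remark}\label{r:limit}
The independence of $\smap([\CC_r])$ for all $r$ remains open, and so does the independence of all their signatures \cite[Question 6.12]{NRWZ}. Our argument needs a prime $P$ at which the Euler factors can be removed, and such a prime need not exist. For $n=130$, we have $5^2\equiv-1\pmod{13}$ and $13^2\equiv-1\pmod5$. Since $\phi_5$ and $\phi_{13}$ are even, $\Delta\phi_{130}$ is constant for both choices of $P$. We also note that the sequences of \cite{NRWZ} contain some $r$ for which $2r$ is not admissible, such as $r=5$.
\end{remark}

\section{The kernel of $\Psi$}

In this section, we show that $\Psi$ does not detect all the torsion of $\WW_\un/\WW_\pt$. The following lemma is a special case of Gannon's results on quantum subgroups \cite[Table 1.1]{Gan}. We verify it directly by his method.

\begin{lem}\label{l:aniso}
The category $\CC_3=\so(7)_7$ is completely anisotropic, and it has a simple object of dimension greater than $100$.
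\end{lem}
\begin{proof}
Let $A=\bigoplus_\lambda n_\lambda\lambda$ be a connected \'etale algebra in $\CC_3$. There is a matrix with nonnegative integer entries which commutes with the S- and T-matrices and whose column at the unit object is $(n_\lambda)$ \cite{KO}. Hence $\sum_\lambda n_\lambda S_{\lambda,\mu}\ge0$ for every $\mu$. Moreover, if $n_\lambda>0$, then $\theta_\lambda=1$, and $d_\lambda$ is totally positive by Galois symmetry (see \cite{CG,Gan}).

Write $2(\lambda+\rho)=x=(x_1,x_2,x_3)$. The simple objects correspond to the triples of integers $x_1>x_2>x_3>0$ of equal parity with $x_1+x_2<24$. With $[j]=\sin(\pi j/24)$, we have
$$
\theta_x=\zeta_{96}^{\,x_1^2+x_2^2+x_3^2-35},\qquad d_x=\frac{\Pi(x)}{\Pi(5,3,1)},\qquad\Pi(x)=\prod_i[x_i]\prod_{i<j}[x_i-x_j][x_i+x_j].
$$
The automorphism $\zeta_{48}\mapsto\zeta_{48}^7$ sends $[j]$ to $-[7j]$. For $0<j<24$, the number $[7j]$ is negative exactly when $j\in J=\{4,5,6,11,12,13,18,19,20\}$. The table lists all the triples with $\theta_x=1$, together with the number of factors $[j]$ of $\Pi(x)$ having $j\in J$.
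$$
\begin{array}{c|c|c|c|c|c}
(5,3,1)&(11,3,1)&(9,7,1)&(11,9,5)&(17,5,3)&(13,7,3)\\\hline
4&3&1&5&3&4
\end{array}
$$
The four triples with an odd count have a dimension which is not totally positive. So the only non-unit object that can occur in $A$ is $y=(13,7,3)$, for which
$$
d_y=\cot\frac\pi{24}\cot\frac{5\pi}{24}\cot^2\frac\pi{12}>100.
$$
For the spinor weight $\mu$, we have $S_{x,\mu}=8d_x\prod_i\cos(\pi x_i/24)$. This is less than $8$ at the unit object, and less than $-d_y/2$ at $y$. Therefore $n_y=0$.
\end{proof}

\begin{thm}\label{t:kernel}
The pseudounitary Witt class
$$
\omega=[\so(7)_7]\,[\so(3)_3]^{-1}\,[\su(4)_1]\,[\su(6)_1]^{-1}
$$
has finite order and lies in $\ker\Psi$. It does not lie in $\WW_\pt$, nor in $\WW_\pt\langle[\II]\rangle$.
\end{thm}
\begin{proof}
The categories $\su(4)_1$ and $\su(6)_1$ are pointed, so all four factors have finite order. The additive central charges of the four categories are $\frac{49}4$, $\frac94$, $3$ and $5$. Since $\frac{49}4-\frac94+3-5=8$, we have $\xi_1(\omega)=1$. By Lemma \ref{l:D},
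$$
W_2=2\sin(\pi/8),\qquad W_6=\sqrt6\,(2-\sqrt3)(\sqrt3-\sqrt2)\,W_2,
$$
and so
$$
D_6/D_2=2\sqrt6\,(3+\sqrt6)(2+\sqrt3).
$$
The numbers $3+\sqrt6$ and $2+\sqrt3$ are totally positive. The two pointed factors have dimensions $4$ and $6$, so they cancel the signature of $\sqrt6$. Thus $\omega$ has trivial signature, and $\omega\in\ker\Psi$ by Section \ref{ss:witt}.

Suppose that $\omega\in\WW_\pt\langle[\II]\rangle$. Then $[\CC_3]=[\DD]$, where $\DD$ is $\CC_1\boxtimes\PP$ or $\CC_1\boxtimes\II\boxtimes\PP$ with $\PP$ pointed. The simple objects of $\DD$ have Frobenius--Perron dimension at most $\sqrt2/\sin(\pi/8)<4$.

Let $A$ be a maximal connected \'etale algebra in $\DD$. The category $\DD_A^0$ of local modules is the unique completely anisotropic representative of $[\DD]$ \cite[Theorem 5.13]{DMNO}. By Lemma \ref{l:aniso}, it is equivalent to $\CC_3$. Every simple $A$-module is a summand of a free module $V\otimes A$ with $V$ simple, and the free module functor preserves Frobenius--Perron dimensions. So the simple objects of $\CC_3$ would have dimension less than $4$. This contradicts Lemma \ref{l:aniso}.
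\end{proof}

In particular, $\smap([\CC_1])$ and $\smap([\CC_3])$ are distinct modulo $\sW_\pt$, although their signatures differ by a character. So the second assertion of Corollary \ref{c:indep} cannot be extended to all even $n$.

\begin{question}
Does the torsion subgroup of $\ker\Psi$ have infinite image in $\WW/\WW_\pt$?
\end{question}

\end{document}
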